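\documentclass[11pt,reqno,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsfonts}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bW}{\mathbf{W}}

\begin{document}

\title[Effective resistance in series-parallel networks]{Effective resistance in growth models for series-parallel networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the asymptotic behaviour of the effective resistance of series-parallel networks that grow by random edge-duplications, in Mahmoud's Bernoulli model and in the hierarchical model of Hambly and Jordan, for every probability $0<p<1$ of a parallel duplication. For $p=\frac12$ the logarithm of the resistance converges almost surely, after scaling, to an explicit function of the percolation threshold of the network. This proves the conjecture of Hambly and Jordan that the critical resistance tends almost surely to $0$ or $\infty$. We show further that the threshold determines the resistance itself up to a factor that converges in distribution. For $p\neq\frac12$ the resistance, divided by a power of the number of edges, has a positive and finite almost sure limit.
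\end{abstract}

\maketitle

\section{Introduction}

A series-parallel network is a graph with two poles, a source and a sink, that is built up from single edges by repeatedly putting two networks in series or in parallel. If its edges are regarded as unit resistors, the basic quantity attached to it is the effective resistance between the poles. It is computed by two rules: resistances add in series, and conductances add in parallel. In a random network these rules alternate at random, which leads to a non-linear stochastic recurrence.

Two growth models for such networks start from one edge and double edges, in parallel with probability $p$ and in series with probability $q=1-p$. In the \emph{Bernoulli model} of Mahmoud~\cite{Mahmoud} one uniformly chosen edge is doubled in each step. Kuba and Panholzer~\cite{KP} encoded this model by coloured recursive trees. They obtained limit laws for the degree of the poles and the length of a random path, as well as the expected number of paths. We know of no result on the resistance $R_n^{[B]}$ of the Bernoulli network with $n$ edges. In the \emph{hierarchical model} of Hambly and Jordan~\cite{HJ} all edges are doubled in each step, independently of each other. (The literature on this model uses $p$ for the probability of a serial doubling; we follow~\cite{KP}.) Hambly and Jordan showed that the resistance $R_n^{[H]}$ after $n$ steps tends to $\infty$ for $p<\frac12$ and to $0$ for $p>\frac12$. For $p=\frac12$ they conjectured that it converges almost surely to a limit that equals $0$ or $\infty$, each with probability $\frac12$. Galis, Gurel-Gurevich and Peled~\cite[Section~3]{GGP} list this conjecture as open and report that Gurel-Gurevich and Jacobs proved it along a subsequence. A limit law for $n^{-1/3}\log R_n^{[H]}$ at $p=\frac12$ was predicted in~\cite{Hipster} and proved by Chen, Duquesne and Shi~\cite{CDS} and by Morfe~\cite{Morfe}. For general $p$, Ding, He, Liang and Zheng~\cite{DHLZ} proved that $n^{-1}\log R_n^{[H]}$ converges, and they found the behaviour of the limit near $p=\frac12$. All these growth results concern the leading order of the logarithm.

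Here we prove the conjecture and describe the resistance itself, in both models and for all $p$. For $p=\frac12$ the growing network has a random bond percolation threshold $U$, which is uniform on $(0,1)$ and is introduced together with the models in Section~\ref{sec:models}. With $V=2\sin\big(\frac13\arcsin(2U-1)\big)$ we show in Section~\ref{sec:critical} that
\begin{equation*}
  \frac{\log R_n^{[H]}}{(9\zeta(3)n)^{1/3}}\xrightarrow{\text{a.s.}}V
  \qquad\text{and}\qquad
  \frac{R_n^{[H]}}{\exp\big((9\zeta(3)n)^{1/3}\,V\big)}\xrightarrow{(d)}e^{Z},
\end{equation*}
where $Z$ is a non-constant random variable (r.v.) independent of $U$; see Theorems~\ref{thm:as} and~\ref{thm:factor}. The same holds for $R_n^{[B]}$ with $\log n$ in place of $n$ in the denominators. We also show that random edge resistances act on the critical network only through their geometric mean (Theorem~\ref{thm:random}). For $p\ne\frac12$ we prove in Section~\ref{sec:noncritical} that $e^{-\gamma_Hn}R_n^{[H]}$ and $n^{-\gamma_B}R_n^{[B]}$ have positive and finite almost sure limits. The exponents are characterized by a fixed-point equation, but we have no closed formula for them.

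The critical case is related to the porous medium equation, as found in~\cite{Hipster,Morfe}. We use that two familiar features of this equation (see~\cite{Vazquez}), contraction in a transport metric and comparison of concentrations, have exact counterparts in the network. This gives a new proof of the limit law of~\cite{CDS,Morfe}, with an error that tends to zero without any rescaling. The idea that a percolation threshold governs the resistance of a strongly disordered medium goes back to~\cite{AHL}, and the geometric mean is known from self-dual planar media~\cite{Dykhne}. The martingale that defines $U$ was studied, for the parameter $\frac12$ and in the language of Boolean trees, by Pemantle and Ward~\cite{PW}. In the non-critical case we compare the network with a stationary recursive tree process in the sense of~\cite{AB}. Neroli~\cite{Neroli} uses such a comparison for percolation clusters on hierarchical lattices. There the poles of the substituted graph must be at distance at least two, which excludes parallel doublings.

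\section{Growth models and description via coloured binary trees\label{sec:models}}

\subsection{Bernoulli model and hierarchical model}

Colour the nodes of the infinite binary tree independently, blue with probability $p\in(0,1)$ and red with probability $q$, and give each node a lifetime, independently of the colours. The root is born at time $0$ and represents an edge joining the poles. When a node dies, its two children are born and its edge is replaced by their two edges, in parallel if the node is blue and in series if it is red. Let $G_t$ be the network at time $t\in\TT$, let $N_t=|G_t|$ be its number of edges, and let $\mathcal F_t$ be the history up to time $t$. We use two clocks.
\begin{itemize}
\item All lifetimes equal $1$ and $\TT=\{0,1,2,\dots\}$. This is the hierarchical model.
\item The lifetimes are independent and exponential with mean $1$, and $\TT=[0,\infty)$. If $\tau_n$ is the first time with $n$ edges, then $(G_{\tau_n})_{n\ge1}$ is the Bernoulli model. Here $N_t$ is a Yule process. Thus $N_t$ is geometric with mean $e^t$, and almost surely $e^{-t}N_t$ has a limit in $(0,\infty)$, so that $\tau_n-\log n$ converges.
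\end{itemize}
Statements about $G_t$ refer to both clocks unless one is named. In both cases $\E(N_t)\le e^t$, and the following \emph{branching property} holds: given $\mathcal F_t$, the edges of $G_t$ evolve as independent copies of the whole process. Quantities belonging to the copy started by an edge $e$ carry the index $e$.

All parameters below are computed from edge labels by one rule for serial and one rule for parallel composition. Given the rules, let $S_t\mu$ be the law of the value of $G_t$ when the labels are independent with law $\mu$. Let $T\mu$ be the corresponding law after exactly one doubling. Then $S_{t+s}=S_tS_s$. In discrete time $S_t=T^t$, and in continuous time a decomposition at the root gives
\begin{equation}\label{eq:root}
  S_t\mu=e^{-t}\mu+\int_0^te^{s-t}\,TS_s\mu\,ds.
\end{equation}
Write $\langle\mu,f\rangle=\int f\,d\mu$, and let $\nabla$ denote the forward difference or the derivative in $t$, according to the clock. In both cases
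\begin{equation}\label{eq:step}
  \nabla\langle S_t\mu,f\rangle=\langle TS_t\mu-S_t\mu,f\rangle.
\end{equation}
In continuous time this is meant in the sense of absolutely continuous functions. It follows from~\eqref{eq:root} whenever the integrals of $|f|$ are locally bounded in time, which will always be the case.

\subsection{Effective resistance}

The resistance $R(G;\br)$ of a network $G$ with edge resistances $\br=(r_e)$ is computed by the serial rule $x+y$ and the parallel rule $xy/(x+y)$, with $0/0=0$. We set $R_t=R(G_t;\mathbf 1)$ and $X_t=\log R_t$. By Thomson's principle (see~\cite{LP}), $R(G;\br)$ is the minimum of $\sum_er_ei_e^2$ over all unit flows $i$ between the poles, and the minimizing flow has $|i_e|\le1$. Hence $R$ is non-decreasing, concave and homogeneous of degree one in $\br$. For positive $\br$ its partial derivatives satisfy $\partial_eR=i_e^2\le1$, and
\begin{equation}\label{eq:tangent}
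  R(G;\br')\le\sum_e\partial_eR(G;\br)\,r_e',\quad\text{with equality for $\br'=\br$}.
\end{equation}
Exchanging the colours and inverting all $r_e$ turns $R$ into $1/R$. We call this \emph{duality}. In particular, $1/R$ is a concave function of the conductances $1/r_e$.

On the logarithmic scale the serial rule $\Phi_+$ and the parallel rule $\Phi_-$ read
\begin{equation}\label{eq:Phi}
  \Phi_\pm(x,y)=\pm\log(e^{\pm x}+e^{\pm y})=m\pm\psi(w),\qquad m=\frac{x+y}2,\quad w=\frac{x-y}2,
\end{equation}
where $\psi(w)=\log(2\cosh w)=|w|+\log(1+e^{-2|w|})$ is even, convex and $1$-Lipschitz. Replacing $\psi(w)$ by $|w|$ gives the rules $\max$ and $\min$. They compute $M(G;\mathbf x)$, the minimum over all source-to-sink paths of the largest label on the path. Induction on $|G|$ shows
\begin{equation}\label{eq:minimax}
  \big|\log R\big(G;(e^{x_e})\big)-M(G;\mathbf x)\big|\le\log|G|.
\end{equation}

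\subsection{Percolation threshold}

Let $p=\frac12$. Retain each edge of $G_t$ independently with probability $u$, and let $\theta_t(u)$ be the probability, given $G_t$, that the poles remain connected. It is computed by the rules $xy$ and $x+y-xy$. These two numbers have sum $x+y$, and their squares have sum $x^2+y^2+2x(1-x)y(1-y)$. Thus~\eqref{eq:step} gives $\E(\theta_t(u))=u$ and
\begin{equation}\label{eq:y}
  \nabla y_t=-y_t^2,\qquad\text{for}\quad y_t:=\E\big(\theta_t(u)(1-\theta_t(u))\big).
\end{equation}
A connection probability is affine in each edge probability, so $\theta_t(u)$ is a martingale by the branching property. By~\eqref{eq:y} its limit is $0$ or $1$, and it equals $1$ with probability $u$. As $\theta_t$ is monotone in $u$, there is a uniformly distributed r.v.\ $U$, the \emph{percolation threshold}, such that almost surely $\theta_t(u)\to0$ for $u<U$ and $\theta_t(u)\to1$ for $u>U$. It satisfies
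\begin{equation}\label{eq:U}
  \PP\{U\le u\mid\mathcal F_k\}=\theta_k(u)\qquad\text{and}\qquad U=M\big(G_k;(U_e)\big),\qquad k\in\TT.
\end{equation}
The second identity follows by letting $t\to\infty$ in $\theta_{k+t}(u)$, which is the connection probability of $G_k$ with edge probabilities $\theta_t^e(u)$. Duality turns $U$ into $1-U$.

Finally, let $F(v)=\frac12+\frac34v-\frac14v^3$ on $[-1,1]$ and put
\begin{equation*}
  V:=F^{-1}(U)=2\sin\big(\tfrac13\arcsin(2U-1)\big),\qquad L_t:=(9\zeta(3)t)^{1/3}.
\end{equation*}
For real $t>0$ we denote by $\nu_t$ the law of $L_tV$. Its density is $\rho_t(x)=\frac3{4L_t}(1-x^2/L_t^2)_+$.

\section{Critical edge-duplication growth models\label{sec:critical}}

In this section $p=\frac12$, and $C$ denotes absolute constants that may change from line to line. Unless stated otherwise, $T$ and $S_t$ refer to the rules $\Phi_\pm$.

\subsection{Distribution of the resistance}

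Let $\mu_t=S_t\delta_0$ be the law of $X_t$, which is symmetric by duality. We use the minimal $L^1$-metric $\ell_1(\mu,\mu')$, the least value of $\E|\xi-\xi'|$ over all couplings of $\mu$ and $\mu'$. It equals the $L^1$-distance of the distribution functions, and also the supremum of $\langle\mu-\mu',f\rangle$ over smooth $1$-Lipschitz functions $f$.

\begin{theorem}\label{thm:law}
For all $t\in\TT$ with $t\ge1$, the law of $\log R_t$ satisfies
\begin{equation*}
  \ell_1(\mu_t,\nu_t)\le Ct^{-1/30}.
\end{equation*}
\end{theorem}

\begin{remark}
The two laws are compared without rescaling, although their width is of order $t^{1/3}$. Division by $L_t$ gives $X_t/L_t\xrightarrow{(d)}V$, which for the hierarchical model is the theorem of~\cite{CDS,Morfe}. We have not tried to optimize the exponent $\frac1{30}$.
\end{remark}

The proof rests on two lemmas. For integrable laws we write $\mu\preceq\mu'$ if $\langle\mu,f\rangle\le\langle\mu',f\rangle$ for all convex $f$; it suffices to test convex Lipschitz functions.

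\begin{lemma}\label{lem:compare}
\textup{(a)} Give the edges of $G_t$ independent copies of an integrable pair of labels, and let $(\xi_t,\xi_t')$ be the resulting pair of values. With $\alpha_t(x)=\PP\{\xi_t\le x<\xi_t'\}$ and $\beta_t(x)=\PP\{\xi_t'\le x<\xi_t\}$ we have
\begin{equation*}
  \nabla\,\E|\xi_t-\xi_t'|\le-2\int_\RR\alpha_t(x)\beta_t(x)\,dx.
\end{equation*}
In particular, $T$ and $S_t$ do not increase $\ell_1$-distances.

\textup{(b)} If $\mu\preceq\mu'$, then $S_t\mu\preceq S_t\mu'$.
\end{lemma}

\begin{proof}
(a) In the notation of~\eqref{eq:Phi},
\begin{equation*}
  \frac12\sum_\pm|\Phi_\pm(x,y)-\Phi_\pm(x',y')|=\max\big(|m-m'|,\,|\psi(w)-\psi(w')|\big).
\end{equation*}
The right side does not decrease when $\psi$ is replaced by $|\cdot|$. By~\eqref{eq:step} it is therefore enough to compute the effect of one doubling with the rules $\max$ and $\min$, applied to two independent copies of $(\xi_t,\xi_t')$. Say that a pair disagrees at level $x$ if exactly one of its entries exceeds $x$. The distance of the entries is the measure of the set of such levels. At a given level, the pair of maxima and the pair of minima together have as many disagreements as the two original pairs, with one exception: two disagreements in opposite directions both disappear. This case has probability $2\alpha_t(x)\beta_t(x)$. Averaging over the two rules and integrating over $x$ proves the inequality.

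(b) For convex $f$, the function $f(m+h)+f(m-h)$ is convex in $(m,h)$ and non-decreasing in $h\ge0$. As $\psi$ is convex and positive, $f(\Phi_+(x,y))+f(\Phi_-(x,y))$ is convex in $(x,y)$. So a doubling with a fair colour preserves $\preceq$ in each of its two independent arguments. Now condition on the lifetimes and use induction on the finite tree of nodes born by time $t$.
\end{proof}

The second lemma says that the laws $\nu_t$ follow the evolution up to a summable error. It is proved by a direct computation in Appendix~\ref{app:profile}.

\begin{lemma}\label{lem:profile}
For all real $t\ge1$ and all $s\in\TT$ we have $\ell_1(S_s\nu_t,\nu_{t+s})\le Ct^{-1/3}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:law}]
The two lemmas give, for $t\ge1$,
\begin{equation}\label{eq:bounded}
  \ell_1(\mu_t,\nu_t)\le\ell_1(\delta_0,\nu_1)+\ell_1(S_t\nu_1,\nu_{t+1})+(L_{t+1}-L_t)\le C.
\end{equation}
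If the distribution functions of $\mu_t$ and $\nu_t$ differ by $\kappa$ at some point, then by monotonicity $\ell_1(\mu_t,\nu_t)\ge\kappa^2/(2\max\rho_t)$. Hence $\kappa\le Ct^{-1/6}$, and every interval of length one has $\mu_t$-measure at most $Ct^{-1/6}$. Let $w$ be half the difference of two independent copies of $X_t$. By~\eqref{eq:step} and~\eqref{eq:Phi},
\begin{equation}\label{eq:variance}
  \nabla\,\E(X_t^2)=\E\big(\psi(w)^2-w^2\big)\le C\,\E(e^{-|w|})\le Ct^{-1/6}.
\end{equation}

Now let $\mu$ be a centred law on $[-K,K]$, with $K\ge1$. Since $\E|V|=\frac38$, the bound~\eqref{eq:bounded} provides $s\in\TT$ with $s\le CK^3$ and $\E|X_s|\ge K$. By the symmetry of $\mu_s$ and Jensen's inequality,
\begin{equation*}
  \delta_0\preceq\mu\preceq\tfrac12(\delta_{-K}+\delta_K)\preceq\mu_s,\qquad\text{and thus}\qquad\mu_t\preceq S_t\mu\preceq\mu_{t+s}.
\end{equation*}
Strassen's theorem~\cite{Strassen} states that two laws ordered by $\preceq$ have a coupling $(\xi,\xi')$ with $\E(\xi'\mid\xi)=\xi$. For $\mu_t$ and $S_t\mu$ this coupling satisfies
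\begin{equation*}
  \E\big((\xi'-\xi)^2\big)=\E(\xi'^2)-\E(\xi^2)\le\E(X_{t+s}^2)-\E(X_t^2).
\end{equation*}
Together with~\eqref{eq:variance} we obtain
\begin{equation}\label{eq:forget}
  \ell_1(S_t\mu,\mu_t)\le CK^{3/2}t^{-1/12}.
\end{equation}
Taking $\mu=\nu_{t_0}$ and $K=L_{t_0}$, and using Lemma~\ref{lem:profile} once more, yields
\begin{equation*}
  \ell_1(\mu_t,\nu_t)\le Ct_0^{1/2}t^{-1/12}+Ct_0^{-1/3}+(L_{t+t_0}-L_t).
\end{equation*}
The choice $t_0=t^{1/10}$ proves the theorem.
\end{proof}

\subsection{Almost sure behaviour of the resistance}

We now follow a single network while it grows.

\begin{theorem}\label{thm:as}
For $p=\frac12$ we have, almost surely,
\begin{equation*}
  \lim_{n\to\infty}\frac{\log R_n^{[H]}}{(9\zeta(3)n)^{1/3}}=V\qquad\text{and}\qquad\lim_{n\to\infty}\frac{\log R_n^{[B]}}{(9\zeta(3)\log n)^{1/3}}=V,
\end{equation*}
where $V$ is formed from the percolation threshold $U$ of the respective model. In particular, the resistance tends almost surely to $\infty$ on $\{U>\frac12\}$ and to $0$ on $\{U<\frac12\}$, and the conjecture of Hambly and Jordan holds.
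\end{theorem}

We shall use an early network $G_k$ to control a whole block of later times. For this we need $\theta_k(u)$ to be far smaller on $\{U>u\}$ than~\eqref{eq:y} alone would show.

\begin{lemma}\label{lem:decision}
For $u\in(0,1)$ and integers $j,K\ge1$ there is a deterministic $k\in\TT$ with $k\le K$ and
\begin{equation*}
  \PP\{U>u\text{ and }\theta_k(u)>4^{-j}\}\le\frac{2j+2}{\sqrt K}.
\end{equation*}
\end{lemma}

\begin{proof}
Write $\theta_k=\theta_k(u)$ and $\eta_i=2^{-1-2^i}$, so that $\eta_0=\frac14$, $\eta_{i+1}=2\eta_i^2$ and $\eta_j\le4^{-j}$. Put $P_i(k)=\PP\{\eta_{i+1}<\theta_k\le\eta_i\}$. By~\eqref{eq:U} the probability in question is
\begin{equation}\label{eq:layers}
  \E\big((1-\theta_k)\mathbf 1_{\{\theta_k>4^{-j}\}}\big)\le4y_k+\sum_{i=0}^{j-1}P_i(k).
\end{equation}
Let $\|\cdot\|$ be the $L^2$-norm in $k\in\TT$, with respect to counting or Lebesgue measure. From~\eqref{eq:y} we get $\|4y\|\le2$. Next let $f(x)=\min(1,x/\eta_{i+1})$. By concavity,
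\begin{equation*}
  f(x)+f(y)-f(xy)-f(x+y-xy)\ge0,\qquad x,y\in[0,1].
\end{equation*}
For $x,y\in(\eta_{i+1},\eta_i]$ this expression is at least $\frac12$, because then $f(x)=f(y)=1$ and $f(xy)\le\frac12$. So~\eqref{eq:step} gives $\nabla\,\E(f(\theta_k))\le-\frac14P_i(k)^2$, and therefore $\|P_i\|\le2$. Thus the right side of~\eqref{eq:layers} has norm at most $2j+2$, and it cannot exceed $(2j+2)/\sqrt K$ for all $k\le K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:as}]
Fix $u\in(0,1)$ and $v\in(-1,F^{-1}(u))$. For $j\ge1$ let $k=k_j$ be given by Lemma~\ref{lem:decision} with $K=K_j=\lceil2^{j/4}\rceil$. For integers $n\in[2^j,2^{j+1})$ consider the event
\begin{equation*}
  A_n=\{X_n\le vL_n-\log N_k\}.
\end{equation*}
The network $G_n$ has the resistance of $G_k$ with logarithmic edge resistances $X_{n-k}^e$. By~\eqref{eq:minimax}, on $A_n$ the edges of $G_k$ with $X_{n-k}^e\le vL_n$ connect the poles. Given $\mathcal F_k$, the edges have this property independently. Its probability tends to $F(v)<u$ as $n\to\infty$, by Theorem~\ref{thm:law}. Hence $\PP\{A_n\mid\mathcal F_k\}\le\theta_k(u)$ for all large $j$, and
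\begin{equation*}
  \PP\Big(\{U>u\}\cap\bigcup_{2^j\le n<2^{j+1}}A_n\Big)\le(2j+2)2^{-j/8}+2^j4^{-j}.
\end{equation*}
This is summable in $j$, and so is $\PP\{\log N_{k_j}>2K_j\}\le e^{-K_j}$. As $K_j=o(L_{2^j})$, the Borel--Cantelli lemma gives $\liminf X_n/L_n\ge v$ almost surely on $\{U>u\}$. Letting $u$ and $v$ run through the rationals yields $\liminf X_n/L_n\ge V$. Duality changes the signs of $X_n$ and $V$, so $X_n/L_n\to V$ almost surely along the integers. This settles the hierarchical model.

In continuous time let $N^e$ be the number of edges of $G_{n+1}$ that descend from the edge $e$ of $G_n$. During $[n,n+1]$ the network replacing $e$ has resistance between $1/N^e$ and $N^e$, so that $|X_t-X_n|\le\log\max_eN^e$ on this interval. The probabilities $\PP\{\max_eN^e>n^2\}\le e^n(1-e^{-1})^{n^2}$ are summable. Thus $X_t/L_t\to V$ almost surely along the reals, and it remains to put $t=\tau_n\sim\log n$.
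\end{proof}

\begin{remark}
Let $d_n$ be the distance and $c_n$ the maximal flow between the poles in the hierarchical model, for unit lengths and capacities. Auffinger and Cable~\cite{AC} proved that $n^{-1/2}\log d_n$ converges in distribution to $\pi\sqrt{U/3}$. Both $\log d_n$ and $-\log c_n$ satisfy the analogue of~\eqref{eq:minimax}, and duality exchanges $d_n$ and $c_n$. The above argument for the lower limit, applied to each of them, therefore shows
\begin{equation*}
  \frac{\log d_n}{\sqrt n}\to\pi\sqrt{\frac U3}\qquad\text{and}\qquad\frac{\log c_n}{\sqrt n}\to\pi\sqrt{\frac{1-U}3}\qquad\text{almost surely}.
\end{equation*}
So the single r.v.\ $U$ governs distance, flow and resistance.
\end{remark}

\subsection{Random edge resistances}

The next result shows how the critical network responds to a change of its resistors. It will also allow us to pass from time to size in Theorem~\ref{thm:factor}.

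\begin{theorem}\label{thm:random}
Let $p=\frac12$ and let the entries of $\br$ be, given $G_t$, independent copies of a positive r.v.\ $r$ with $\E|\log r|<\infty$. Then, for $t\to\infty$,
\begin{equation*}
  \E\Big|\log\frac{R(G_t;\br)}{R(G_t;\mathbf 1)}-\E(\log r)\Big|\to0.
\end{equation*}
\end{theorem}

The reason is that two systems of labels with nearly the same law produce nearly the same value, however they are coupled.

\begin{lemma}\label{lem:sync}
Let $k\in\TT$ and $1\le k\le t$. Suppose that in Lemma~\ref{lem:compare}\textup{(a)} the laws of both labels are within $\ell_1$-distance $\varepsilon$ of $\nu_t$. Then
\begin{equation*}
  \E|\xi_k-\xi_k'|\le4\varepsilon+Ct^{-1/3}+Ct^{1/3}/k.
\end{equation*}
\end{lemma}

\begin{proof}
Let $s\le k$, $\Delta_s=\E|\xi_s-\xi_s'|$ and $L=L_{2t}$. By Lemmas~\ref{lem:compare} and~\ref{lem:profile}, the laws of $\xi_s$ and $\xi_s'$ are within $\varepsilon'=\varepsilon+Ct^{-1/3}$ of $\nu_{t+s}$, which is supported in $[-L,L]$. We have $\int(\alpha_s+\beta_s)=\Delta_s$. As $\alpha_s-\beta_s$ is the difference of the two distribution functions, $\int|\alpha_s-\beta_s|\le2\varepsilon'$. Moreover, $\alpha_s(x)\le\PP\{\xi_s\le x\}$ and $\beta_s(x)\le\PP\{\xi_s>x\}$ imply
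\begin{equation*}
  \int_{|x|>L}\min(\alpha_s,\beta_s)\,dx\le\E\big((|\xi_s|-L)_+\big)\le\varepsilon'.
\end{equation*}
Hence $\int_{-L}^L\min(\alpha_s,\beta_s)\ge\frac12\Delta_s-2\varepsilon'$. Lemma~\ref{lem:compare}(a) and the Cauchy--Schwarz inequality give
\begin{equation*}
  \nabla\Delta_s\le-\frac{(\Delta_s-4\varepsilon')_+^2}{4L}.
\end{equation*}
As long as $\Delta_s>4\varepsilon'$, the reciprocal of $\Delta_s-4\varepsilon'$ thus grows at rate at least $1/(4L)$. It follows that $\Delta_k\le4\varepsilon'+4L/k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
By homogeneity we may assume that the law $\mu$ of $\log r$ is centred. It can be approximated in $\ell_1$ by centred laws of bounded support. So~\eqref{eq:forget}, Lemma~\ref{lem:compare}(a) and Theorem~\ref{thm:law} give $\ell_1(S_t\mu,\nu_t)\to0$. Write a large time as $t+k$ with $t,k\in\TT$ and $k\sim t^{1/2}$. In $G_{t+k}$ each edge of $G_k$ is replaced by a copy of $G_t$. Label the edge with the two logarithmic resistances of this copy, for random and for unit resistors, and apply Lemma~\ref{lem:sync}.
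\end{proof}

\subsection{Limiting distribution of the remaining factor}

Theorem~\ref{thm:as} leaves a factor $e^{o(L_t)}$ in $R_t$ undetermined. To describe it, let $Z$ be a r.v.\ with finite third absolute moment and $Z'$ an independent copy. For a Lipschitz function $f$ and $s\ge0$ put
\begin{equation*}
  J_\pm f(s)=\E\Big(f\big(\Phi_\pm(Z,Z'\mp s)\big)-f(Z)\Big).
\end{equation*}
Since $\Phi_\pm(Z,Z'\mp s)=Z\pm\log(1+e^{\pm(Z'-Z)-s})$, we have for $1$-Lipschitz $f$
\begin{equation}\label{eq:J}
  |J_\pm f(s)|\le\E\log(1+e^{Z'-Z-s}),\qquad\int_0^\infty(1+s)|J_\pm f(s)|\,ds\le C\big(1+\E|Z|^3\big).
\end{equation}

\begin{theorem}\label{thm:factor}
There is exactly one symmetric law with $\E|Z|^3<\infty$ that satisfies
\begin{equation}\label{eq:Z}
  \int_0^\infty\big(J_+f(s)+J_-f(s)\big)\,ds=0,\quad\text{for all Lipschitz functions $f$},
\end{equation}
and it is not degenerate. Let $Z$ have this law and be independent of $U$. For $p=\frac12$ and $n\to\infty$ we have, jointly with $U$,
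\begin{equation*}
  \frac{R_n^{[H]}}{\exp\big((9\zeta(3)n)^{1/3}\,V\big)}\xrightarrow{(d)}e^Z\qquad\text{and}\qquad\frac{R_n^{[B]}}{\exp\big((9\zeta(3)\log n)^{1/3}\,V\big)}\xrightarrow{(d)}e^Z.
\end{equation*}
\end{theorem}

\begin{proof}
A symmetric solution of~\eqref{eq:Z} with finite third moment is constructed in Appendix~\ref{app:Z}. The choice $f(x)=|x|$ shows that $Z=0$ is not a solution. We prove the convergence for an arbitrary such solution, and this implies uniqueness. In this proof the constants may depend on $\E|Z|^3$.

Write a large time as $t+k$ with $t,k\in\TT$ and $k\sim t^{1/2}$. We use labels in $\RR^2$, where the first entries are composed by $\max$ and $\min$ and the second entries by $\Phi_\pm$. These rules leave the law of the first entry unchanged. For laws $\Lambda,\Lambda'$ on $\RR^2$ with first marginal $\nu_t$ put
\begin{equation*}
  \bar\ell(\Lambda,\Lambda')=\int\ell_1(\Lambda_y,\Lambda_y')\,\nu_t(dy),
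\end{equation*}
where $\Lambda_y$ is the law of the second entry given that the first equals $y$. This metric is convex in each argument. By conditional quantile coupling, it is the least value of $\E|\xi-\xi'|$ over all triples $(Y,\xi,\xi')$ such that $(Y,\xi)$ and $(Y,\xi')$ have the laws $\Lambda$ and $\Lambda'$. Composing two independent triples and using Lemma~\ref{lem:compare}(a), we see that $T$ does not increase $\bar\ell$.

Let $\Lambda$ now be the law of $(L_tV,L_tV+Z)$. We first show that it is almost invariant. Suppose that after one doubling the first entry equals $y$. Then one input had first entry $y$, and the other had first entry $y-s$ for a serial and $y+s$ for a parallel doubling, for some $s\ge0$. Given $y$, these alternatives have the weights $\rho_t(y-s)\,ds$ and $\rho_t(y+s)\,ds$, of total mass one. Consequently, for a $1$-Lipschitz function $f$,
\begin{align*}
  \big\langle(T\Lambda)_y-\Lambda_y,\,f(\cdot-y)\big\rangle
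  &=\sum_\pm\int_0^\infty\rho_t(y\mp s)\,J_\pm f(s)\,ds\\
  &=\sum_\pm\int_0^\infty\big(\rho_t(y\mp s)-\rho_t(y)\big)J_\pm f(s)\,ds,
\end{align*}
where the second step uses~\eqref{eq:Z}. The density $\rho_t$ has Lipschitz constant at most $Ct^{-2/3}$, so~\eqref{eq:J} gives $\varepsilon:=\bar\ell(T\Lambda,\Lambda)\le Ct^{-2/3}$. It follows that
\begin{equation}\label{eq:invariant}
  \bar\ell(S_k\Lambda,\Lambda)\le k\varepsilon\le Ct^{-1/6}.
\end{equation}
In discrete time this is the triangle inequality. In continuous time, \eqref{eq:root} shows that $g(k)=\bar\ell(S_k\Lambda,\Lambda)$ satisfies $g(k)\le\int_0^ke^{s-k}(g(s)+\varepsilon)\,ds$, and Gronwall's lemma gives $g(k)\le k\varepsilon$.

Next we compare with the true resistance. Give each edge $e$ of $G_k$ the three labels
\begin{equation*}
  L_tV_e,\qquad L_tV_e+Z_e,\qquad X_t^e,
\end{equation*}
where the $Z_e$ are copies of $Z$, independent of each other and of everything else. Compose the first by $\max$ and $\min$, and the others by $\Phi_\pm$. By~\eqref{eq:U} the three values of $G_k$ are $L_tV$, some r.v.\ $\xi$, and $X_{t+k}$. The pair $(L_tV,\xi)$ has the law $S_k\Lambda$. As $Z$ is centred, Taylor's formula for the distribution function of $\nu_t$ shows that the law of $L_tV_e+Z_e$ has $\ell_1$-distance at most $\frac12\E(Z^2)\int|\rho_t'|\le Ct^{-1/3}$ from $\nu_t$. Theorem~\ref{thm:law} and Lemma~\ref{lem:sync} therefore give $\E|X_{t+k}-\xi|\le Ct^{-1/30}$. We combine this with~\eqref{eq:invariant} and with $L_{t+k}-L_t\le Ct^{-1/6}$. For every $1$-Lipschitz function $f$ on $\RR^2$ we obtain
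\begin{equation*}
  \big|\E f(U,X_{t+k}-L_{t+k}V)-\E f(U,Z)\big|\le Ct^{-1/30}.
\end{equation*}
Thus $(U,X_t-L_tV)\xrightarrow{(d)}(U,Z)$ for both clocks, which settles the hierarchical model.

For the Bernoulli model it remains to show that $X_{\tau_n}-X_{\log n}\to0$ in probability. Theorem~\ref{thm:random}, applied with the centred logarithmic resistances $X_s^e$, gives $X_{t+s}-X_t\to0$ in probability for every fixed $s$. For $0\le s\le\delta$, the resistance $R_{t+s}$ lies between $R(G_t;(1/N_\delta^e))$ and $R(G_t;(N_\delta^e))$. As $\E(\log N_\delta)\le\delta$, the same theorem shows that
\begin{equation*}
  \PP\Big\{\sup_{0\le s\le\delta}|X_{t+s}-X_t|>2\delta\Big\}\to0,\quad\text{for every $\delta>0$}.
\end{equation*}
Covering $[t-K,t+K]$ by finitely many intervals of length $\delta$, we conclude that $\sup_{|s|\le K}|X_{t+s}-X_t|\to0$ in probability for every $K$. Since $\tau_n-\log n$ is tight, the proof is complete.
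\end{proof}

\section{Non-critical edge-duplication growth models\label{sec:noncritical}}

For $p\ne\frac12$ a deterministic normalization suffices, and it has no correction factor. In this section $\bW=(W_e)$ denotes edge labels that are, given the network, independent copies of a r.v.\ $W$.

\begin{theorem}\label{thm:noncritical}
For $p\ne\frac12$ there are constants $\gamma_H,\gamma_B$ and non-constant r.v.\ $W^{[H]},W^{[B]}$ with values in $(0,\infty)$ such that, almost surely,
\begin{equation*}
  \lim_{n\to\infty}\frac{R_n^{[H]}}{e^{\gamma_Hn}}=W^{[H]}\qquad\text{and}\qquad\lim_{n\to\infty}\frac{R_n^{[B]}}{n^{\gamma_B}}=W^{[B]}.
\end{equation*}
Both exponents change sign when $p$ is replaced by $1-p$. For $p<\frac12$ each exponent $\gamma$ is positive, and it is the only number for which $e^\gamma W\stackrel{(d)}{=}R(G_1;\bW)$, with the respective clock, has a solution $W\ge0$ of mean one.
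\end{theorem}

By duality we may assume $p<\frac12$. Fix $\delta\in\TT\setminus\{0\}$ and write $\Gamma=G_\delta$ and $N=|\Gamma|$. Then $G_{(k+1)\delta}$ arises from $G_{k\delta}$ by replacing each edge $e$ by an independent copy $\Gamma_e$ of $\Gamma$. We solve the fixed-point equation, find an invariant function for its linearization, and deduce convergence from concavity.

Call an edge a \emph{bridge} if all its proper ancestors in the tree are red, and \emph{direct} if they are all blue. By~\eqref{eq:step} the expected numbers of such edges in $G_t$ satisfy $\nabla b_t=(2q-1)b_t$ and $\nabla a_t=(2p-1)a_t$, respectively. So $a:=a_\delta<1<b:=b_\delta$.

\begin{lemma}\label{lem:fixed}
There are $\lambda>0$ and a r.v.\ $W\ge0$ with
\begin{equation}\label{eq:fixed}
  \lambda W\stackrel{(d)}{=}R(\Gamma;\bW),\qquad\E(W)=1.
\end{equation}
Every solution has $\lambda>1$, $\PP\{W=0\}=0$, and $\PP\{W\le\eta\}>0$ for all $\eta>0$.
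\end{lemma}

\begin{proof}
Induction on the network, using $(xy/(x+y))^2\le xy$ for a parallel composition, shows
\begin{equation*}
  \sum_{e\text{ bridge}}r_e\le R(\Gamma;\br)\le\sum_er_e,\qquad R(\Gamma;\br)^2\le\sum_{e\text{ bridge}}r_e^2+\sum_e\sum_{e'\ne e}r_er_{e'}.
\end{equation*}
If the $r_e$ are independent copies of $r$, then $R=R(\Gamma;\br)$ thus has $\E(R)\ge b\,\E(r)$ and
\begin{equation}\label{eq:second}
  \frac{\E(R^2)}{\E(R)^2}\le\frac1b\cdot\frac{\E(r^2)}{\E(r)^2}+\E(N^2).
\end{equation}
(A normalized second moment bound is also used in~\cite{DHLZ}.) The laws on $[0,\infty)$ with mean one and second moment at most $\E(N^2)/(1-1/b)$ form a convex and weakly compact set. By~\eqref{eq:second}, the map from the law of $r$ to that of $R/\E(R)$ preserves this set, and it is continuous by uniform integrability. The Schauder--Tychonoff theorem gives a solution of~\eqref{eq:fixed}.

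Any solution has $\lambda\ge b>1$. The probability $z_t$ that $R(G_t;\bW)=0$ satisfies $\nabla z_t=(p-q)z_t(1-z_t)$. Since $z_\delta=z_0<1$, we get $z_0=0$. Finally, $\Gamma$ consists of two parallel edges with positive probability. So the essential infimum $w_0$ of $W$ satisfies $\lambda w_0\le w_0/2$, which forces $w_0=0$.
\end{proof}

Fix any solution of~\eqref{eq:fixed}. Let $\bW^{e,x}$ be $\bW$ with the entry $W_e$ replaced by $x$, and define
\begin{equation*}
  \mathcal Kh(x)=\frac1\lambda\,\E\sum_{e\in\Gamma}\partial_eR(\Gamma;\bW^{e,x})\,h\Big(\frac{R(\Gamma;\bW^{e,x})}\lambda\Big),\qquad x>0.
\end{equation*}

\begin{lemma}\label{lem:h}
The functions $h_k=\mathcal K^k1$ are uniformly bounded. There is a bounded function $h>0$ on $(0,\infty)$ with $\mathcal Kh=h$ and $\E(Wh(W))=1$.
\end{lemma}

\begin{proof}
The derivatives of $R$ are homogeneous of degree zero. So the chain rule and~\eqref{eq:fixed} show by induction that
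\begin{equation}\label{eq:hk}
  h_k(x)=\lambda^{-k}\,\E\sum_{e\in G_{k\delta}}\partial_eR(G_{k\delta};\bW^{e,x}).
\end{equation}
The case of equality in~\eqref{eq:tangent} gives $\E(Wh_k(W))=1$. As a function of one edge resistance $x$, the resistance of a series-parallel network is a quotient of two affine functions with non-negative coefficients. Its derivative has the form $c/(1+c'x)^2$ with $c,c'\ge0$. Hence $h_k(x)$ is non-increasing and $x^2h_k(x)$ is non-decreasing. In particular,
\begin{equation*}
  h_k(\eta)\le C_\eta:=1/\E(W\mathbf 1_{\{W\le\eta\}})<\infty,\quad\text{for $\eta>0$}.
\end{equation*}
Let $a(\eta)$ be the expected number of edges $e$ of $\Gamma$ with $R(\Gamma;\bW^{e,0})\le\lambda\eta$. This resistance vanishes only if $e$ is direct, so $a(\eta)\to a$ as $\eta\to0$. Choose $\eta$ with $a(\eta)<1$. Since $\partial_eR\le1$ and $\lambda>1$,
\begin{equation*}
  \sup h_{k+1}\le a(\eta)\sup h_k+C_\eta\,\E(N),
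\end{equation*}
which proves the uniform bound. By Helly's theorem, the averages $\frac1m\sum_{k<m}h_k$ converge pointwise along a subsequence to a function $h$. Dominated convergence gives $\mathcal Kh=h$ and $\E(Wh(W))=1$. The function $h$ inherits both monotonicity properties and is not identically zero, so it is positive everywhere.
\end{proof}

\begin{proposition}\label{prop:skeleton}
For $\sigma\in\{-1,0,1\}$ let $Y_k^\sigma=\lambda^{-k}R\big(G_{k\delta};(|\Gamma_e|^\sigma)\big)$. There are constants $c_\sigma<\infty$, with $c_0\ge1$, and one r.v.\ $W$ with the law fixed above, such that $Y_k^\sigma\to c_\sigma W$ almost surely and in $L^1$.
\end{proposition}

\begin{proof}
Give the edges of $G_{m\delta}$ independent copies of $W$, and label the edges of the earlier networks $G_{k\delta}$ recursively by $W_e=\lambda^{-1}R(\Gamma_e;(W_{e'})_{e'\in\Gamma_e})$. By~\eqref{eq:fixed} these constructions are consistent in $m$. Kolmogorov's theorem thus provides such labels for all generations at once, on an extended probability space. The branching property remains valid with the labels included. Let $W$ be the label of the initial edge.

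Fix $\sigma$, write $Y_k=Y_k^\sigma$, and put $E_k=\E(h(W)Y_k)$. Decomposing at the first generation and using~\eqref{eq:tangent}, we get
\begin{equation}\label{eq:gap}
  Y_{k+1}=\lambda^{-1}R\big(\Gamma;(Y_k^e)\big)\le\lambda^{-1}\sum_{e\in\Gamma}\partial_eR(\Gamma;\bW)\,Y_k^e.
\end{equation}
Multiply by $h(W)=h(R(\Gamma;\bW)/\lambda)$ and take expectations. Given $\Gamma$, the pairs $(W_e,Y_k^e)$ are independent copies of $(W,Y_k)$. So the right side yields $\E(Y_k\,\mathcal Kh(W))=E_k$, and the left side yields $E_{k+1}$. Hence $E_k$ decreases to a limit $c_\sigma\ge0$. Since $h>0$, the differences between the two sides of~\eqref{eq:gap} are almost surely summable over $k$.

With positive probability $\Gamma$ consists of two parallel edges. On this event the difference equals
\begin{equation*}
  \frac{(W''Y_k'-W'Y_k'')^2}{\lambda(W'+W'')^2(Y_k'+Y_k'')},
\end{equation*}
where $(W',(Y_k')_k)$ and $(W'',(Y_k'')_k)$ are independent copies of $(W,(Y_k)_k)$. Put $Q_k=Y_k/W$. It follows that, almost surely,
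\begin{equation*}
  \Big(\sqrt{Q_k'}-\sqrt{Q_k''}\Big)^2\le\frac{(Q_k'-Q_k'')^2}{Q_k'+Q_k''}\to0.
\end{equation*}
By Fubini's theorem we can fix a realization of the second copy. This gives deterministic numbers $\kappa_k$ with $\sqrt{Q_k}-\sqrt{\kappa_k}\to0$ almost surely. Fatou's lemma and $E_k\le E_0<\infty$ show that $(\kappa_k)$ is bounded. Therefore $Y_k-\kappa_kW\to0$ almost surely.

By~\eqref{eq:tangent} and~\eqref{eq:hk} we have $\E(Y_k)\le\E(N^\sigma h_k(W))$, which is bounded. Iterating~\eqref{eq:second} then shows that $\E(Y_k^2)$ is bounded. So $Y_k-\kappa_kW\to0$ also in $L^1$. This implies $E_k-\kappa_k\to0$, and thus $\kappa_k\to c_\sigma$. Finally, concavity gives $1=\lambda^{-k}\E(R(G_{k\delta};\bW))\le\E(Y_k^0)$, so $c_0\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:noncritical}]
Take $\delta=1$ and $\gamma=\log\lambda>0$. By Proposition~\ref{prop:skeleton}, $e^{-\gamma k}R_k$ converges almost surely along the integers to a limit $Y\in(0,\infty)$. This holds for every solution of~\eqref{eq:fixed}, so $\gamma$ is unique. The convergence in the hierarchical model is proved.

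In continuous time take $\delta=2^{-m}$. As the multiples of $\delta$ include the integers, we must have $\lambda=e^{\gamma\delta}$ and $c_0W=Y$. For $k\delta\le t\le(k+1)\delta$, monotonicity gives
\begin{equation*}
  Y_k^{-1}\le e^{-\gamma k\delta}R_t\le Y_k^{1},
\end{equation*}
where the superscripts are the values of $\sigma$. Since $\E(N)=e^\delta$, concavity of the resistance yields $\E(Y_k^1\mid\mathcal F_{k\delta})\le e^\delta Y_k^0$. Concavity of the conductance yields $\E(1/Y_k^{-1}\mid\mathcal F_{k\delta})\le e^\delta/Y_k^0$, and hence $\E(Y_k^{-1}\mid\mathcal F_{k\delta})\ge e^{-\delta}Y_k^0$ by Jensen's inequality. Therefore $c_1\le e^\delta c_0$ and $c_{-1}\ge e^{-\delta}c_0$. Almost surely, all limit points of $e^{-\gamma t}R_t/Y$ thus lie in $[e^{-(1+\gamma)\delta},e^\delta]$. Letting $m\to\infty$ shows $e^{-\gamma t}R_t\to Y$. The assertion for $R_n^{[B]}=R_{\tau_n}$ follows, because $\tau_n-\log n$ converges.

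It remains to see that the limits are not constant. If the first doubling is parallel, the network has smaller resistance than its first half. That half is a copy of the whole process, with a limit $W'$ of the same law. On this event $W^{[H]}\le e^{-\gamma_H}W'$, respectively $W^{[B]}\le\omega^{\gamma_B}W'$, where $\omega<1$ is the limiting proportion of edges in the first half. Neither is possible for a positive constant.
\end{proof}

\begin{appendix}

\section{Proof of Lemma~\ref{lem:profile} concerning the parabolic profile\label{app:profile}}

Let $f$ be smooth and $1$-Lipschitz, and write $\rho=\rho_t$ and $L=L_t$. For $h\ge0$ we have
\begin{equation*}
  f(m+h)+f(m-h)-2f(m)=\int f''(m+z)(h-|z|)_+\,dz.
\end{equation*}
We subtract the case $h=|w|$ from the case $h=\psi(w)$. For two independent inputs with law $\nu_t$, the pair $(m,w)$ of~\eqref{eq:Phi} has density $2\rho(m+w)\rho(m-w)$. The substitution $x=m+z$ and an integration by parts give
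\begin{equation}\label{eq:kernel}
  \langle T\nu_t-\nu_t,f\rangle=-\iint\kappa(w,z)\int f'(x)\,B(x;w-z,-w-z)\,dx\,dw\,dz,
\end{equation}
where
\begin{equation*}
  \kappa(w,z)=(\psi(w)-|z|)_+-(|w|-|z|)_+,\qquad B(x;a,b)=\frac\partial{\partial x}\big(\rho(x+a)\rho(x+b)\big).
\end{equation*}
The kernel $\kappa$ is even in each variable and satisfies $0\le\kappa(w,z)\le e^{-2|w|}\mathbf 1_{\{|z|\le|w|+1\}}$. Its total mass is
\begin{equation*}
  \int_\RR(\psi(w)^2-w^2)\,dw=\int_0^\infty\big(s\log(1+e^{-s})+\log^2(1+e^{-s})\big)\,ds=\tfrac34\zeta(3)+\tfrac14\zeta(3)=\zeta(3).
\end{equation*}

We claim that, with $h=\max(|a|,|b|)$,
\begin{equation}\label{eq:difference}
  \int\big|B(x;a,b)+B(x;-a,-b)-2B(x;0,0)\big|\,dx\le Ch^2L^{-4}.
\end{equation}
By scaling it suffices to treat $L=1$. For $h\ge1$ the claim holds because each term has a bounded integral. For $h<1$ we distinguish three ranges of $x$.
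\begin{itemize}
\item For $|x|<1-h$ the integrand is a symmetric second difference of a polynomial in $(x,a,b)$, so it is $\mathcal O(h^2)$.
\item For $|x|>1+h$ the integrand vanishes.
\item The remaining set has length $4h$. There all values of $\rho$ that occur are $\mathcal O(h)$, and $\rho'$ is bounded, so the integrand is $\mathcal O(h)$.
\end{itemize}
This proves~\eqref{eq:difference}. We symmetrize~\eqref{eq:kernel} under $(w,z)\mapsto(-w,-z)$ and obtain
\begin{equation*}
  \Big|\langle T\nu_t-\nu_t,f\rangle-\int f'(x)g_t(x)\,dx\Big|\le Ct^{-4/3},\qquad g_t(x):=-\zeta(3)(\rho_t^2)'(x)=\frac{x\rho_t(x)}{3t}.
\end{equation*}
The last equality uses $L_t^3=9\zeta(3)t$.

On the other hand, $\frac d{dt}\langle\nu_t,f\rangle=\frac d{dt}\E f(L_tV)=\int f'g_t$. The function $g_t(x)$ is locally Lipschitz in $t$, with a derivative that is $\mathcal O(t^{-2})$ for $|x|<L_t$ and zero for $|x|>L_t$. Hence $\int|g_{t+s}-g_t|\le Ct^{-5/3}$ for $0\le s\le1$, and
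\begin{equation}\label{eq:consistent}
  \big|\langle\nu_{t+\delta}-\nu_t,f\rangle-\delta\langle T\nu_t-\nu_t,f\rangle\big|\le C\delta t^{-4/3},\qquad0<\delta\le1.
\end{equation}

In discrete time we take $\delta=1$ and get $\ell_1(S_1\nu_t,\nu_{t+1})\le Ct^{-4/3}$. In continuous time we note that $\ell_1(T\mu,\mu)\le\log2$ for all $\mu$, since $0\le\psi(w)-|w|\le\log2$ and the rules $\max$ and $\min$ preserve $\mu$. By~\eqref{eq:step} and Lemma~\ref{lem:compare}(a), both $\ell_1(S_s\nu_t,\nu_t)$ and $\ell_1(TS_s\nu_t,T\nu_t)$ are at most $s\log2$. Integrating~\eqref{eq:step} over $[0,\delta]$ and using~\eqref{eq:consistent} then gives
\begin{equation*}
  \ell_1(S_\delta\nu_t,\nu_{t+\delta})\le C\delta t^{-4/3}+\delta^2.
\end{equation*}
For both clocks, if $s$ is a multiple of $\delta$, Lemma~\ref{lem:compare}(a) and the triangle inequality yield
\begin{equation*}
  \ell_1(S_s\nu_t,\nu_{t+s})\le\sum_{0\le i<s/\delta}\ell_1(S_\delta\nu_{t+i\delta},\nu_{t+(i+1)\delta}).
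\end{equation*}
In discrete time the sum is at most $Ct^{-1/3}$. In continuous time it is at most $Ct^{-1/3}+s\delta$, and we let $\delta\to0$.\qed

\section{Proof of the existence statement in Theorem~\ref{thm:factor}\label{app:Z}}

Let $K\ge1$. Given a symmetric law on $[-K,K]$, take independent r.v.\ $Z,Z'$ with this law and an independent r.v.\ $A$ uniform on $[0,2K]$. Form $\Phi_\pm(Z,Z'\mp A)$ with a fair random sign, and move the result to the nearest point of $[-K,K]$. This defines a continuous map of the convex and weakly compact set of symmetric laws on $[-K,K]$ into itself. By the Schauder--Tychonoff theorem it has a fixed point. Let $Z$ and $Z'$ have this law.

We bound the third moment uniformly in $K$. Put $D=Z'-Z$ and $j(s)=\log(1+e^{D-s})$, so that $\Phi_+(Z,Z'-s)=Z+j(s)$ and $\Phi_-(Z',Z+s)=Z'-j(s)$. The projection onto $[-K,K]$ does not increase squares, and therefore
\begin{equation*}
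  \E(Z^2)\le\tfrac12\E\big((Z+j(A))^2+(Z'-j(A))^2\big)=\E(Z^2)+\E\big(j(A)(j(A)-D)\big).
\end{equation*}
We have $j(s)=(D-s)_++g(s)$ with $0\le g(s)\le e^{-|D-s|}$, and $|2(D-s)_+-D|\le|D|$ for $s\ge0$. Hence
\begin{equation*}
  j(s)(j(s)-D)\le-s(D-s)_++|D|\,g(s)+g(s)^2.
\end{equation*}
Since $D\le2K$, integration over $[0,2K]$ gives
\begin{equation*}
  0\le-\tfrac16\E(D_+^3)+2\E|D|+1.
\end{equation*}
As $D$ is symmetric, this implies $\E|D|^3\le C$. By Jensen's inequality also $\E|Z|^3\le C$.

Along a sequence $K\to\infty$ the fixed points thus converge weakly to a symmetric law with finite third moment. Let $f$ be $1$-Lipschitz with compact support. For large $K$ the projection does not change the values of $f$, and the fixed-point property says that $\int_0^{2K}(J_+f+J_-f)\,ds=0$. For each $s$ the integrand converges to that of the limit law. By the first bound in~\eqref{eq:J} and by $\E|D|^3\le C$, it is dominated by $C(1+s)^{-2}$. So the limit law satisfies~\eqref{eq:Z} for compactly supported $f$. Every $1$-Lipschitz function is a pointwise limit of compactly supported ones, and the same domination extends~\eqref{eq:Z} to all Lipschitz functions.\qed

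\end{appendix}

\end{document}
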